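# Optimal quantum codes from absolutely maximally entangled states in composite dimensions of subexponential size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raissi, Gogolin, Riera and Acín used absolutely maximally entangled (AME) states to construct codes $[\![n,1,n/2]\!]_q$ for even $n$ and primes $q\ge n-1$, subject to a conjecture. We construct codes of the same optimal distance in composite local dimensions $d$ whose prime-power factors may be too small to support an AME state. For every $\varepsilon>0$ there is an exponent $j$ such that, for every odd $N$ and every $j$-th power $d\ge2^{\varepsilon N}$, there exist an AME state of $N$ parties and a code of length $N-1$ and distance $(N-1)/2$ encoding one qudit. We also obtain such states with $d=\exp O(N^{3/4}\log N)$ although one factor of $d$ admits no AME state. Finally, we prove the conjecture at even length for all generalized Reed–Solomon codes, with two logical qudits, and an asymptotic form of it for all linear MDS codes. We do not improve the best known lengths in prime-power dimension.

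## I. Introduction

A pure state is absolutely maximally entangled if no group of at most half of its parties holds any information about it. Such states are extremal quantum error correcting codes, and other optimal codes can be derived from them [1], [2].

Raissi, Gogolin, Riera and Acín [3] started from the AME state of a maximum distance separable (MDS) code and applied powers of a Pauli string to it. For even $n$ and prime $q\ge n-1$ this gives a code $[\![n,1,n/2]\!]_q$, provided that the string cannot be compressed to fewer than $n/2$ sites. They conjectured that such a string always exists. Raissi [4] later constructed these codes from Singleton arrays. For odd prime powers $q$, Hontarenko and Życzkowski [5] have since obtained AME states with up to $2q$ parties.

Much less is known when the local dimension $d$ is not a prime power. Tensor products help only if every prime-power factor of $d$ supports an AME state. Keevash's decomposition theorem [6] gives existence for all sufficiently large $d$, without a numerical bound. For odd numbers of parties, Shi et al. [7] and Pandya [8] couple a small factor to a large one and obtain explicit results for up to fifteen parties.

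Here we treat every odd number of parties $N$. We show that algebraic curves make the small factors so cheap that $d$ can be $2^{\varepsilon N}$, or even subexponential. This is far below the range suggested by counting parameters. An AME state of $N=2k+1$ parties has fewer than $2d^N$ real parameters and must satisfy at least $\binom Nk(d^2-1)^k$ equations. The equations are more numerous until $d$ is of order $2^N/\sqrt N$.

The gain in parameters is limited to these composite dimensions. In prime-power dimension our results fall short of [5], and we do not settle the conjecture of [3] for arbitrary MDS codes.

Section II collects the tools, and Section III constructs mixed states of low rank from curves. Section IV contains the main theorem. Section V treats the conjecture and compares our results with earlier work.

## II. AME states, codes and uniform mixtures

Orthonormal states $|\psi_1\rangle,\dots,|\psi_K\rangle\in(\mathbb C^d)^{\otimes n}$ span a *pure code* $(\!(n,K,\delta)\!)_d$ if, for every set $A$ of $\delta-1$ sites,

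$$\operatorname{Tr}_{A^c}|\psi_i\rangle\langle\psi_j|=\delta_{ij}\,\frac{\mathbb 1}{d^{|A|}} .\tag{1}$$

We write $[\![n,r,\delta]\!]_d$ when $K=d^r$. An $\mathrm{AME}(n,d)$ state is the case $K=1$, $\delta=\lfloor n/2\rfloor+1$. The quantum Singleton bound reads $K\le d^{\,n-2\delta+2}$ [2]. For even $n$ and $K>1$, the distance $n/2$ is therefore the largest possible.

Throughout Sections II–IV, $N=2k+1\ge3$. Every unit vector in a pure code $(\!(N,K,k+1)\!)_d$ is an AME state. A *uniform mixture* is a density matrix on $N$ sites all of whose $k$-site reductions are maximally mixed. Tensor products of uniform mixtures, taken site by site, are uniform, and their ranks multiply.

The following three lemmas are known. We include their short proofs.

**Lemma 1.** *If $W$ is a product of prime powers, each at least $N$, there is a pure code $(\!(N,W,k+1)\!)_W$.*

*Proof.* Let $q\ge N$ be a prime power and let $a_1,\dots,a_N\in\mathbb F_q$ be distinct. For $c\in\mathbb F_q$ put

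$$|v_c\rangle=q^{-k/2}\sum_{\deg f<k}\ \bigotimes_{i=1}^N|c\,a_i^k+f(a_i)\rangle .$$

Distinct polynomials of degree at most $k$ cannot agree on $k+1$ traced sites, so all off-diagonal terms in (1) vanish. For fixed $c$, interpolation shows that the values on any $k$ sites are uniformly distributed. Tensor products give the general case. ∎

The next lemma is Theorem 1 of [8], stated for a code instead of a single state.

**Lemma 2.** *Suppose that there are a uniform mixture of local dimension $s$ and rank $R$, and a pure code $(\!(N,W,k+1)\!)_W$. If $KR\le W$, there is a pure code $(\!(N,K,k+1)\!)_{sW}$.*

*Proof.* Diagonalize the mixture as $\rho=\sum_{\mu=1}^R\lambda_\mu|u_\mu\rangle\langle u_\mu|$. Choose $KR$ orthonormal states $|v_{i,\mu}\rangle$ in the given code and put

$$|\psi_i\rangle=\sum_{\mu}\sqrt{\lambda_\mu}\,|u_\mu\rangle\otimes|v_{i,\mu}\rangle .$$

For $|A|=k$, Eq. (1) for the states $|v_{i,\mu}\rangle$ gives

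$$\operatorname{Tr}_{A^c}|\psi_i\rangle\langle\psi_j|=\delta_{ij}\,(\operatorname{Tr}_{A^c}\rho)\otimes\frac{\mathbb 1}{W^k}=\delta_{ij}\,\frac{\mathbb 1}{(sW)^k}.\qquad∎$$

**Lemma 3** ([2]). *A pure code $(\!(N,K,k+1)\!)_d$ yields a pure code $(\!(N-1,dK,k)\!)_d$.*

*Proof.* Project the first site onto a basis state and put $|\psi_{i,x}\rangle=\sqrt d\,\langle x|_1|\psi_i\rangle$. Let $A$ consist of $k-1$ of the other sites. The $(x,y)$ block of Eq. (1) on $A\cup\{1\}$ is Eq. (1) on $A$ for the new states. ∎

The size of the large factor in Lemma 2 is governed by the rank $R$. Our task is to make this rank small.

## III. Uniform mixtures from algebraic curves

We use the standard theory of function fields [9]. For a rational place $Q$ of a function field of genus $g$, let $\mathcal L(mQ)$ be the space of functions whose only pole is at $Q$ and has order at most $m$. The Riemann–Roch theorem says that a divisor of degree $m\ge2g-1$ has a function space of dimension $m+1-g$.

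The following mixtures are code projectors of the algebraic-geometry type introduced in [10].

**Lemma 4.** *Suppose that a function field over $\mathbb F_q$ has genus $g\ge1$ and at least $N+1$ rational places. Then there is a uniform mixture of local dimension $q$ and rank at most $q^{2g-1}$.*

*Proof.* Choose distinct rational places $P_1,\dots,P_N,Q$. Let $C\subseteq C'\subseteq\mathbb F_q^N$ be the images of $\mathcal L(kQ)$ and $\mathcal L((k+2g-1)Q)$ under evaluation at the $P_i$. Allowing one more pole raises the dimension by at most one, so $|C'/C|\le q^{2g-1}$. Define

$$|z+C\rangle=\frac1{\sqrt{|C|}}\sum_{c\in C}|z+c\rangle,\qquad \rho=\frac1{|C'/C|}\sum_{z\in C'/C}|z+C\rangle\langle z+C| .$$

The rank of $\rho$ is $|C'/C|$.

Fix a set $A$ of $k$ sites. A nonzero function in $\mathcal L(kQ)$ has at most $k$ zeros. Hence distinct words of one coset of $C$ differ on $A^c$, and $\operatorname{Tr}_{A^c}\rho$ is diagonal. Its diagonal is the distribution on $A$ of a uniformly random word of $C'$.

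The space $\mathcal L((k+2g-1)Q)$ has dimension $k+g$. The functions in it that vanish on $A$ belong to a divisor of degree $2g-1$, so they form a subspace of dimension $g$. Evaluation on $A$ is therefore onto $\mathbb F_q^k$, and the distribution is uniform. ∎

We need a curve of small genus for every $N$. Let $\ell$ be a power of a prime $p$ and let $q=\ell^2$. The tower of Garcia and Stichtenoth [11] is

$$T_1=\mathbb F_q(x_1),\qquad T_{m+1}=T_m(x_{m+1}),\qquad x_{m+1}^\ell+x_{m+1}=\frac{x_m^\ell}{x_m^{\ell-1}+1}.$$

It has the following properties [11].

1. Each extension $T_{m+1}/T_m$ is Galois with an elementary abelian group of order $\ell$.
2. The $\ell^2-\ell$ places $x_1=\beta$ with $\beta^\ell+\beta\ne0$ split completely in every $T_m$, and the pole of $x_1$ is totally ramified.
3. The genus of $T_m$ is less than $\ell^m$.

Consecutive levels differ in degree by a factor $\ell$, which would cancel the gain we are after. We therefore use intermediate fields.

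**Lemma 5.** *Let $q=\ell^2$ have characteristic $p$, and let $N>q$. There is a function field over $\mathbb F_q$ with at least $N+1$ rational places and genus $1\le g<pN/(\ell-1)$.*

*Proof.* Let $t$ be the least nonnegative integer with $(\ell^2-\ell)p^t\ge N$. Since $N>\ell^2$, we have $t\ge1$.

By property 1, some $T_m$ contains a field $E\supseteq T_1$ with $[E:T_1]=p^t$. By property 2, $E$ has at least $(\ell^2-\ell)p^t+1\ge N+1$ rational places. This exceeds $q+1$, so its genus $g$ is positive.

The Hurwitz formula and property 3 give

$$g-1\le\frac{g(T_m)-1}{[T_m:E]}<\frac{\ell^m}{\ell^{m-1}/p^t}=\ell p^t .$$

Thus $g\le\ell p^t$. Minimality of $t$ gives $(\ell^2-\ell)p^{t-1}<N$, that is, $\ell p^t<pN/(\ell-1)$. ∎

## IV. Quantum codes in composite dimensions

Write $d=\prod_iq_i$, where the $q_i$ are powers of distinct primes $p_i$. Call a factor *small* if $q_i<N$, and define

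$$\eta(N,d)=\sum_{q_i<N}\frac{2p_i\log_2q_i}{\sqrt{q_i}-1}.\tag{2}$$

**Theorem 6.** *Let $N\ge3$ be odd, and suppose that every small factor of $d$ is a square. For every integer $K$ with*

$$1\le K\le d\cdot2^{-\eta(N,d)N}$$

*there are pure codes*

$$(\!(N,K,\tfrac{N+1}2)\!)_d\qquad\text{and}\qquad(\!(N-1,\,dK,\,\tfrac{N-1}2)\!)_d .$$

*Every state of the first code is AME. In particular, if $d\ge2^{\eta(N,d)N}$, there are an $\mathrm{AME}(N,d)$ state and a code $[\![n,1,n/2]\!]_d$ of even length $n=N-1$.*

*Proof.* Let $s$ be the product of the small factors, and put $W=d/s$. Lemma 1 gives a pure code $(\!(N,W,k+1)\!)_W$.

For each small factor, Lemmas 4 and 5 give a uniform mixture of local dimension $q_i$ whose rank $R_i$ satisfies

$$q_iR_i\le q_i^{\,2p_iN/(\sqrt{q_i}-1)} .$$

The tensor product of these mixtures has local dimension $s$. Its rank $R$ satisfies $sR\le2^{\eta(N,d)N}$, and therefore

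$$KR\le\frac{K\,2^{\eta(N,d)N}}{s}\le\frac ds=W .$$

Lemma 2 gives the first code, and Lemma 3 gives the second. ∎

For perfect powers, the sum (2) is bounded independently of $N$ and of the primes dividing $d$.

**Corollary 7.** *Let $j\ge12$ be even and put $\varepsilon_j=5.1\,j\,2^{-j/2}$. For every odd $N\ge3$ and every positive integer $m$ with $d=m^j\ge2^{\varepsilon_jN}$, there are an $\mathrm{AME}(N,d)$ state and a code $[\![N-1,1,(N-1)/2]\!]_d$.*

*Proof.* Each factor of $d$ has the form $q=\ell^2$ with $\ell\ge p^{j/2}$. If it is small, it contributes $4p\log_2\ell/(\ell-1)$ to (2). This expression decreases with $\ell$, so

$$\eta(N,d)\le\eta_j:=\sum_{p\text{ prime}}\frac{2jp\log_2p}{p^{j/2}-1}.$$

The Appendix shows that $\eta_j<\varepsilon_j$. Now apply Theorem 6. ∎

For instance, $\varepsilon_{16}<0.32$ and $\varepsilon_{24}<0.03$, and $\varepsilon_j\to0$.

These states cannot in general be obtained by multiplying states of the prime-power factors. Scott [1] proved that, for odd $N$, an $\mathrm{AME}(N,D)$ state requires

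$$N\le2D(D+1)-1.\tag{3}$$

For $m\equiv2\pmod4$ and large $N$, the factor $D=2^j$ of $m^j$ violates (3).

If the small factor is allowed to grow, the dimension becomes subexponential while (3) remains violated.

**Corollary 8.** *For every odd $N\ge41$ there are a power $D$ of $4$ and a power $W$ of $3$ such that*

$$DW=\exp O(N^{3/4}\log N),$$

*no $\mathrm{AME}(N,D)$ state exists, and an $\mathrm{AME}(N,DW)$ state and a code $[\![N-1,1,(N-1)/2]\!]_{DW}$ do exist.*

*Proof.* Let $D\ge4$ be the largest power of $4$ with $2D(D+1)\le N$. Then (3) fails and $D<N$. Maximality gives $N<8D(4D+1)\le40D^2$. Hence

$$\eta:=\frac{4\log_2D}{\sqrt D-1}=O(N^{-1/4}\log N).$$

Let $W$ be the least power of $3$ that is at least $\max\{N,2^{\eta N}\}$. Then $D$ is the only small factor of $DW$, and Theorem 6 applies. ∎

Particular curves give better constants. The Hermitian curve $y^4+y=x^5$ over $\mathbb F_{16}$ has genus $6$ and $65$ rational places [9]. For $N=63$, Lemma 4 gives a mixture of rank at most $16^{11}<3^{28}$. Lemmas 1–3 then give an $\mathrm{AME}(63,d)$ state and a code $[\![62,1,31]\!]_d$ for $d=16\cdot3^{28}<2^{49}$.

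## V. Incompressible Pauli strings

We return to the construction of [3]. Let $q$ be a prime power, let $n=2k$, and let $C$ be a linear $[n,k]_q$ MDS code. Its minimal support AME state is

$$|\Psi\rangle=q^{-k/2}\sum_{c\in C}|c\rangle .$$

Fix a nontrivial additive character $\chi$ of $\mathbb F_q$. For $z=(u,v)\in\mathbb F_q^n\times\mathbb F_q^n$ define the Pauli string

$$P(z)|x\rangle=\chi(v\cdot x)\,|x+u\rangle .$$

The weight of $z$ is the number of sites $i$ with $(u_i,v_i)\ne(0,0)$.

Put $L=C\times C^\perp$. Then $\langle\Psi|P(z)|\Psi\rangle$ equals $1$ for $z\in L$ and $0$ otherwise. The equivalence classes of Pauli strings in [3] are the cosets of $L$.

Both $C$ and $C^\perp$ are MDS. Hence nonzero elements of $L$ have weight at least $k+1$, and every coset has a representative on any chosen $k$ sites. For even $n$, the conjecture of [3] asserts that some coset has minimal weight exactly $k$ whenever $q\ge n-1$ is prime.

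The following lemma extends Theorem 3 of [3] to several logical qudits.

**Lemma 9.** *Let $V\supset L$ be an $\mathbb F_q$-subspace of dimension $n+r$. Suppose that every element of $V\setminus L$ has weight at least $w$, where $1\le w\le k$. Then the states $P(z)|\Psi\rangle$, one for each coset in $V/L$, span a pure code $[\![n,r,w]\!]_q$. They are all minimal support AME states.*

*Proof.* Pauli strings act locally and permute basis states up to phases, which gives the last assertion.

Let $e$ have weight less than $w$. The matrix element $\langle\Psi|P(z')^\dagger P(e)P(z)|\Psi\rangle$ vanishes unless $e+z-z'\in L$. In that case $e\in V$, which forces $e=0$ and $z+L=z'+L$. Pauli strings span the operators on any set of sites, so (1) follows. ∎

**Theorem 10.** *Let $C$ be a generalized Reed–Solomon code of even length $4\le n\le q+1$ and dimension $n/2$. Then $|\Psi\rangle$ lies in a pure code $[\![n,2,n/2]\!]_q$ spanned by its Pauli translates. In particular, the conjecture holds for $C$.*

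*Proof.* There are distinct points $(x_i:y_i)$ of the projective line over $\mathbb F_q$ and nonzero scalars $\mu_i,\lambda_i$ with [12]

$$C=\{(\mu_if(x_i,y_i))_i\},\qquad C^\perp=\{(\lambda_if(x_i,y_i))_i\}.$$

Here $f$ runs over the binary forms of degree $k-1$ over $\mathbb F_q$.

Choose $\alpha\in\mathbb F_{q^2}\setminus\mathbb F_q$. The map

$$\iota(u,v)=\Big(\frac{u_i}{\mu_i}+\alpha\frac{v_i}{\lambda_i}\Big)_i$$

is an $\mathbb F_q$-linear, weight-preserving bijection onto $\mathbb F_{q^2}^n$. It sends $L$ to the evaluations of all forms of degree $k-1$ over $\mathbb F_{q^2}$. Define $V$ by

$$\iota(V)=\Big\{\Big(\frac{g(x_i,y_i)}{x_i-\alpha y_i}\Big)_i:\ g\text{ a form of degree }k\text{ over }\mathbb F_{q^2}\Big\}.$$

The denominators are nonzero because $\alpha\notin\mathbb F_q$. Taking $g=(x-\alpha y)f$ shows that $L\subset V$.

A nonzero form $g$ vanishes at no more than $k$ of the points. So $V$ has dimension $2(k+1)=n+2$, and its nonzero elements have weight at least $k$. Lemma 9 applies. ∎

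For an arbitrary MDS code, [3] proves a minimal weight of about $n/4$. Counting cosets brings this to $(1-o(1))\,n/2$ as $q\to\infty$.

**Theorem 11.** *For every linear $[2k,k]_q$ MDS code, some coset of $L$ has minimal weight at least $k-\lfloor k/\log_2q\rfloor$. If $q^2>\binom{2k}{k-1}$, some coset has minimal weight $k$.*

*Proof.* There are $q^{2k}$ cosets. For $w\ge1$, at most $\binom{2k}{w-1}q^{2(w-1)}$ vectors have weight less than $w$. A coset of minimal weight at least $w$ therefore exists if

$$\binom{2k}{w-1}<q^{2(k-w+1)} .$$

Taking $w=k$ proves the second claim. For $w=k-\lfloor k/\log_2q\rfloor$, the right side exceeds $2^{2k}$. This proves the first claim, which is trivial when $w=0$. ∎

Minimal weight is unchanged by nonzero scalar multiples. Each such coset of positive weight therefore gives a code with one logical qudit through Lemma 9.

We end by comparing with earlier work. The parameters in Theorem 10 are known [13], [14], and codes with one logical qudit and an AME basis appear in [4]. The theorem adds that the prescribed state can be completed to an AME basis of a code with two logical qudits, including at $n=q+1$. Its use of a point of $\mathbb F_{q^2}$ follows the construction of deep holes from irreducible quadratics in [15].

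The ingredients of Theorem 6 are also known: the coupling comes from [7], [8], and the curves and codes from [10], [11]. Our contribution is to combine them and to bound the rank uniformly in $N$ and in the factorization of $d$. To our knowledge, Corollaries 7 and 8 are the first to give dimensions $2^{\varepsilon N}$ and $2^{o(N)}$ when a prime-power factor of $d$ admits no AME state.

## VI. Conclusions

We have extended the optimal codes $[\![n,1,n/2]\!]$ to composite dimensions that products of prime-power constructions cannot reach. These include all $j$-th powers above $2^{\varepsilon_j(n+1)}$, for even $j\ge12$, and a family of subexponential size.

Three restrictions remain. Theorem 6 requires the small factors to be squares, so it excludes dimensions congruent to $2$ modulo $4$. Its AME states have an odd number of parties, so we do not claim an AME basis for its codes of even length. Finally, our arguments do not decide the conjecture of [3] for codes that are not generalized Reed–Solomon when $q^2\le\binom n{n/2-1}$.

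## Appendix

We bound the sum $\eta_j$ in Corollary 7. For $j=12$, the terms with $p=2,3,5,7$ are less than $0.762$, $0.157$, $0.018$ and $0.005$, respectively.

For $p\ge11$ we have $\log_2p\le p/3$, so each term is at most $9/p^4$. These terms sum to at most $\int_{10}^\infty9x^{-4}\,dx=0.003$. Hence $\eta_{12}<0.95$.

For $j\ge12$, the ratio of a term of $\eta_j$ to the corresponding term of $\eta_{12}$ is

$$\frac j{12}\cdot\frac{p^6-1}{p^{j/2}-1}\le\frac j{12}\,2^{6-j/2}.$$

It follows that $\eta_j<5.1\,j\,2^{-j/2}$.
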